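\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{Spectral concentration without perturbation expansions:\\ A short proof for kernel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Stankewitz and Wahl on the eigenvalues and eigenvectors of kernel matrices under a local Weyl law.
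It uses no perturbation expansion, not even of first order.
One application of the operator Bernstein inequality places the sampling error between $-D$ and $D$ for an explicit diagonal operator $D$, and the rest is elementary linear algebra.
The assumptions and rates are unchanged, and the eigenvalue bound now holds for each eigenvalue of a block instead of in quadratic mean.
\end{abstract}

\section{Introduction}

Kernel principal component analysis, spectral clustering and diffusion maps all use the spectrum of a kernel matrix as a substitute for that of an integral operator.
Results justifying this go back to Koltchinskii and Gin\'e \cite{KG00}; see also \cite{RBD10}.
When the eigenvalues decay quickly, errors have to be measured on a relative scale, and a perturbation theory suited to this purpose was developed in \cite{MR15,RW20,JW20,JW23,Wah19}.

Stankewitz and Wahl \cite[Theorem 2.6]{SW26} recently proved relative bounds for kernel matrices that allow large multiplicities and need no uniform bound on the eigenfunctions.
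Their proof constructs perturbation series for a spectral projector and for a block of eigenvalues.
The remainders are controlled by counting terms and by the operator Bernstein inequality, and the leading terms by moment inequalities for three degenerate U-statistics.
A further argument passes from projectors to the eigenvectors of the kernel matrix.
First-order expansions under a weighted condition of the same kind are available in \cite{JW24} and, in sharper form, in the work of Bae and Polonik \cite{BP26}.
They offer an alternative to the series, but one still has to prove a remainder estimate and treat the leading terms separately.

In this note we show that no expansion is needed.
Let $E$ be the difference between the empirical and the population covariance operator, and let $\mu$ be the eigenvalue of interest, with spectral gap $g$.
The weighted condition of \cite{Wah19,JW24,SW26,BP26} can be written as $-D\preceq E\preceq D$, where $D$ is diagonal with entries proportional to $\max(|\lambda_j-\mu|,g)$.
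By itself this inequality is too coarse for the theorem, and the expansions supply the missing precision.
We change $D$ instead.
Our weights start at the size of the desired eigenvalue error and grow with $|\lambda_j-\mu|$ like the minimum of a quadratic and a linear term.
The inequality $-D\preceq E\preceq D$ is just as easy to prove for these weights, and it implies the whole theorem.

Section \ref{sec:main} states the theorem and the two propositions behind it, and Section \ref{sec:example} contains a brief example.
The propositions are proved in Sections \ref{sec:prob} and \ref{sec:det}.
In Section \ref{sec:proof} we choose the weights and conclude.
Apart from textbook linear algebra, we rely only on Mercer's theorem and the operator Bernstein inequality.

\section{Eigenvalues and eigenvectors of kernel matrices}
\label{sec:main}

\subsection{Problem setup}

The hypotheses are those of \cite{SW26}.

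\begin{assumption}[Data]\label{ass:data}
The random variables $X,X_1,\dots,X_n$ are independent, with common law $\mathbb{P}^X$ on the Borel sets of a Polish space $\mathcal X$.
\end{assumption}

\begin{assumption}[Mercer kernel]\label{ass:kernel}
The kernel $k:\mathcal X\times\mathcal X\to\R$ is continuous, symmetric and positive semidefinite, and $\E k(X,X)<\infty$.
\end{assumption}

The kernel matrix $K=(n^{-1}k(X_i,X_l))_{i,l\le n}$ has eigenvalues $\widehat\lambda_1\ge\dots\ge\widehat\lambda_n\ge0$.
Let $\widehat v_1,\dots,\widehat v_n$ be any corresponding orthonormal eigenvectors.
The integral operator $L_kf=\E[k(\cdot,X)f(X)]$ on $L^2(\mathbb P^X)$ is positive and of trace class.
Let $\lambda_1\ge\lambda_2\ge\dots>0$ be its non-zero eigenvalues and $\phi_1,\phi_2,\dots$ orthonormal eigenfunctions.
By Mercer's theorem (see \cite{SS12} for this generality), there is a set of $\mathbb P^X$-measure one such that
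\begin{equation}\label{eq:mercer}
k(x,y)=\sum_{j}\lambda_j\phi_j(x)\phi_j(y)
\end{equation}
for all $x,y$ in this set.
Write $\mu_1>\mu_2>\dots$ for the distinct values among the $\lambda_j$, and put $I_s=\{j:\lambda_j=\mu_s\}$ and $m_s=|I_s|$.

\begin{assumption}[Local Weyl law]\label{ass:weyl}
For some $L\ge1$, we have $\sum_{j\in I_s}\phi_j(X)^2\le Lm_s$ almost surely for every $s$.
\end{assumption}

We write $\|\cdot\|$ for the norm of a vector, $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms, and $\preceq$ for the order of quadratic forms.

\subsection{The kernel trick in coordinates}

Let $\ell^2$ be the sequence space with one standard basis vector $e_j$ for each $\lambda_j$; it may be finite-dimensional.
Set $\psi(x)=(\sqrt{\lambda_j}\phi_j(x))_j$ and define
\[
A:\ell^2\to\R^n,\qquad Ah=n^{-1/2}\big(\langle\psi(X_i),h\rangle\big)_{i\le n}.
\]
By \eqref{eq:mercer}, $K=AA^*$ almost surely, and we discard the exceptional null set.
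Hence $K$ has the same non-zero eigenvalues, with multiplicities, as
\[
\widehat\Sigma=A^*A=\frac1n\sum_{i=1}^n\psi(X_i)\otimes\psi(X_i).
\]
Since the $\phi_j$ are orthonormal, $\Sigma=\E\widehat\Sigma$ equals $\diag(\lambda_j)$.
We put $E=\widehat\Sigma-\Sigma$.

\subsection{Main result}

Fix $r\ge1$ and abbreviate $\mu=\mu_r$, $I=I_r$, $m=m_r$ and $\Delta_j=|\lambda_j-\mu|$.
The spectral gap is $g=\min(\mu_{r-1}-\mu_r,\mu_r-\mu_{r+1})$, where $\mu_0=\infty$, and $\mu_{r+1}=0$ if $\mu_r$ is the last non-zero eigenvalue.

\begin{definition}[Relative rank and related quantities]
We set
\[
\kappa=\frac{\mu}{g},\qquad
\rho=m\kappa+\sum_{j\notin I}\frac{\lambda_j}{\Delta_j},\qquad
\sigma=\sum_{j\notin I}\frac{\lambda_j\mu}{\Delta_j^2}=\sum_{s\ne r}\frac{m_s\mu_r\mu_s}{(\mu_r-\mu_s)^2}.
\]
The number $\rho$ is the relative rank, denoted by $\mathbf r_r(\Sigma)$ in \cite{JW23,SW26}.
\end{definition}

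Note that $\kappa\ge1$, $m\le m\kappa\le\rho$ and $\sigma\le\kappa\rho<\infty$.
We compare the two $n\times m$ matrices
\[
\widehat V=(\widehat v_j)_{j\in I}\qquad\text{and}\qquad\Phi=n^{-1/2}\big(\phi_j(X_i)\big)_{i\le n,\,j\in I}.
\]

\begin{theorem}[Concentration of an eigenblock]\label{thm:main}
Grant Assumptions \ref{ass:data}--\ref{ass:weyl}.
Let $n\ge2$ and $\gamma\ge1$, and suppose that
\begin{equation}\label{eq:cond}
\kappa\rho\eta\le\frac1{100},\qquad\text{where}\quad\eta=64\gamma L\,\frac{\log n}{n}.
\end{equation}
Then, with probability at least $1-n^{-\gamma}$,
\begin{align}
\max_{j\in I}\frac{|\widehat\lambda_j-\mu|}{\mu}&\le\sqrt{m\eta}+\rho\eta,\label{eq:values}\\
\min_{O\in O(m)}\frac1{\sqrt m}\|\widehat VO-\Phi\|_2&\le68\big(\sqrt{\sigma\eta}+\sqrt{\rho\eta}+\kappa\rho\eta\big).\label{eq:vectors}
\end{align}
\end{theorem}

The left-hand sides are defined, because $\max I\le\rho\le n$ under \eqref{eq:cond}.
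A maximum dominates a quadratic mean, so Theorem \ref{thm:main} contains \cite[Theorem 2.6]{SW26}, with the constants there given by $c=(6400\gamma L)^{-1}$ and $C=4352\gamma L$.

The proof rests on two propositions about a diagonal operator $D=\diag(d_j)$.
Its entries will be bounded and bounded away from zero, so that
\begin{equation}\label{eq:sandwich}
-D\preceq E\preceq D
\end{equation}
is equivalent to $\|D^{-1/2}ED^{-1/2}\|_\infty\le1$.

\begin{proposition}[Deterministic bounds]\label{prop:det}
Let $0<\alpha\le1/2$, and suppose that
\begin{equation}\label{eq:small}
d_j=\alpha\mu\quad(j\in I),\qquad\alpha\mu\le d_j\le\Delta_j/2\quad(j\notin I).
\end{equation}
If \eqref{eq:sandwich} holds, then $|\widehat\lambda_j-\mu|\le\alpha\mu$ for all $j\in I$, and there are numbers $p_j\in[0,1]$ with $\sum_jp_j\le m$ such that
\begin{equation}\label{eq:det}
\min_{O\in O(m)}\|\widehat VO-\Phi\|_2^2\le2m\alpha^2+256\,\alpha\sum_{j\notin I}p_j\frac{(\lambda_j+d_j)d_j}{\Delta_j^2}.
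\end{equation}
\end{proposition}

\begin{proposition}[Probabilistic bound]\label{prop:prob}
Grant Assumptions \ref{ass:data}--\ref{ass:weyl}, and let $n\ge2$, $\gamma\ge1$ and $\eta=64\gamma L(\log n)/n$.
Let $(d_j)$ be positive, bounded, bounded away from zero and constant on each block $I_s$.
If, for some $0<\alpha\le1$,
\begin{equation}\label{eq:large}
\sup_j\frac{\lambda_j}{d_j}\le\frac1\alpha\qquad\text{and}\qquad\sum_j\frac{\lambda_j}{d_j}\le\frac{6\alpha}{\eta},
\end{equation}
then \eqref{eq:sandwich} holds with probability at least $1-n^{-\gamma}$.
\end{proposition}

Both propositions adapt known techniques.
Locating eigenvalues by a weighted norm and the min-max principle is an argument of Rei\ss{} and Wahl \cite{RW20}; see also \cite[Proposition 1]{JW20}.
The absorption in \eqref{eq:absorb} below is a variant of the contraction argument of \cite{JW20,Wah19}, which is also used in \cite{SW26}, and the rotation $O$ comes from the usual Procrustes construction.
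Proposition \ref{prop:prob} follows the computation in \cite[Proposition 4.1]{SW26}, with general weights.
Conditions of the form \eqref{eq:sandwich} with $D=\varepsilon_1\Sigma+\varepsilon_2$ appear in \cite{Wah24} and \cite[Example 3.3]{BP26}.
Our contribution is the bound \eqref{eq:det} for general weights, together with the choice \eqref{eq:weights} that turns it into \eqref{eq:vectors}.

\section{An example: Truncated wavelet priors}
\label{sec:example}

The maximum in \eqref{eq:values} is useful when multiplicities are large.
The wavelet kernel of \cite[Section 3.2]{SW26} satisfies our assumptions, with $\mu_r=2^{-r(2a-1)}$ and $m_r=2^r$ for $0\le r\le R$.
Here $a>1/2$, $R=\lceil\log_2n^{1/(2a+1)}\rceil$, and the blocks are numbered from zero.
The ratios $\mu_r/g$ and $\mu_s/|\mu_s-\mu_r|$, $s\neq r$, are bounded in terms of $a$, so $\kappa\le C_a$ and $\rho\le C_a2^R$ for every block.
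For large $n$, Theorem \ref{thm:main} with $\gamma=2$ and a union bound therefore give
\[
\max_{0\le r\le R}\max_{j\in I_r}\frac{|\widehat\lambda_j-\mu_r|}{\mu_r}\le C_{a,L}\sqrt{n^{-\frac{2a}{2a+1}}\log n}
\]
with probability at least $1-n^{-1}$.
In \cite[Corollary 3.10]{SW26}, where the maximum is bounded by the Euclidean norm, the numerator of the exponent is $2a-1$ instead of $2a$.

\section{Proof of the probabilistic bound}
\label{sec:prob}

We use the following inequality from \cite[Lemma 5]{DFH17}, which builds on \cite{Min17,Tro15}.

\begin{lemma}[Operator Bernstein inequality]\label{lem:bernstein}
Let $\xi_1,\dots,\xi_n$ be independent, centered, self-adjoint Hilbert--Schmidt operators on a separable Hilbert space with $\|\xi_i\|_\infty\le b$ almost surely, and let $Z=\sum_i\xi_i$.
Suppose that $\|\E Z^2\|_\infty\le V$ and $\tr\E Z^2\le VN$, where $b,V>0$ and $N\ge1$.
Then, for $u\ge\sqrt V+b/3$,
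\[
\mathbb P(\|Z\|_\infty\ge u)\le4N\exp\Big(-\frac{u^2}{2(V+bu/3)}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:prob}]
Put $Y=D^{-1/2}\psi(X)$ and $v=6L/\eta=3n/(32\gamma\log n)\le n/4$.
As $\lambda_j/d_j$ is constant on blocks, Assumption \ref{ass:weyl} and \eqref{eq:large} give
\[
\|Y\|^2=\sum_j\frac{\lambda_j}{d_j}\phi_j(X)^2\le L\sum_j\frac{\lambda_j}{d_j}\le\alpha v,
\qquad
\|\E(Y\otimes Y)\|_\infty=\sup_j\frac{\lambda_j}{d_j}\le\frac1\alpha.
\]
The operator $Z=nD^{-1/2}ED^{-1/2}$ is a sum of $n$ independent copies of $\xi=Y\otimes Y-\E(Y\otimes Y)$.
Being a difference of two positive operators of norm at most $v$, $\xi$ has norm at most $v$.
Moreover,
\[
\E\xi^2\preceq\E\big(\|Y\|^2\,Y\otimes Y\big)\preceq\alpha v\,\E(Y\otimes Y),
\]
so $\|\E\xi^2\|_\infty\le v$ and $\tr\E\xi^2\le(\alpha v)^2\le vn$.
Apply Lemma \ref{lem:bernstein} with $b=v$, $V=nv$ and $N=u=n$, which is allowed because $v\le n/4$.
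It shows that \eqref{eq:sandwich} fails with probability at most
\[
4n\exp\Big(-\frac{3n}{8v}\Big)=4n^{1-4\gamma}\le n^{-\gamma}.\qedhere
\]
\end{proof}

\section{Proof of the deterministic bounds}
\label{sec:det}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Put $t=\alpha\mu$.
Identify $\R^m$ with the span of $(e_j)_{j\in I}$, and let $P$ and $Q$ be the orthogonal projections onto this space and its complement.
Then $Ay=\sqrt\mu\,\Phi y$ for $y\in\R^m$.

\medskip\noindent\emph{Step 1: The eigenvalues.}
Let $j\in I$.
By \eqref{eq:small}, $\lambda_l+d_l\le\mu+t$ for $l\ge j$, and $\lambda_l-d_l\ge\mu-t$ for $l\le j$.
Since $\Sigma-D\preceq\widehat\Sigma\preceq\Sigma+D$, the min-max principle, applied to the closed spans of $(e_l)_{l\ge j}$ and $(e_l)_{l\le j}$, places the $j$-th largest eigenvalue of $\widehat\Sigma$ in $[\mu-t,\mu+t]$.
This eigenvalue is positive, so it equals $\widehat\lambda_j$.
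This proves the first claim.

\medskip\noindent\emph{Step 2: The eigenvector equation.}
Let $\widehat\Lambda=\diag(\widehat\lambda_j)_{j\in I}$ and $W=A^*\widehat V\widehat\Lambda^{-1}:\R^m\to\ell^2$.
From $AA^*\widehat V=\widehat V\widehat\Lambda$ we get
\[
AW=\widehat V,\qquad\widehat\Sigma W=W\widehat\Lambda,\qquad W^*W=\widehat\Lambda^{-1}.
\]
In particular $\|W\|_\infty^2\le2/\mu$.
The second identity gives
\[
M:=D^{-1/2}(\Sigma-\mu)W=D^{-1/2}W(\widehat\Lambda-\mu)-(D^{-1/2}ED^{-1/2})D^{1/2}W.
\]
Since $\|D^{-1/2}\|_\infty\le t^{-1/2}$ and $\|\widehat\Lambda-\mu\|_\infty\le t$, it follows that
\begin{equation}\label{eq:absorb}
\|M\|_\infty\le\sqrt t\,\|W\|_\infty+\|D^{1/2}PW\|_\infty+\|D^{1/2}QW\|_\infty\le2\sqrt t\,\|W\|_\infty+\tfrac12\|M\|_\infty.
\end{equation}
The last step uses $d_j=t$ for $j\in I$ and $d_j^{1/2}\le\frac12d_j^{-1/2}\Delta_j$ for $j\notin I$.
As $M$ is bounded, we conclude that $\|M\|_\infty^2\le16t\|W\|_\infty^2\le32\alpha$.
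Define
\[
p_j=\frac{\|M^*e_j\|^2}{32\alpha}=\frac{\Delta_j^2\,\|W^*e_j\|^2}{32\alpha\,d_j}.
\]
Then $p_j\le1$, and $\sum_jp_j=\|M\|_2^2/(32\alpha)\le m$ because $M$ has rank at most $m$.
Using $A^*A\preceq\Sigma+D$ again, we obtain
\begin{equation}\label{eq:residual}
\|AQW\|_2^2\le\sum_{j\notin I}(\lambda_j+d_j)\|W^*e_j\|^2=32\alpha\sum_{j\notin I}p_j\frac{(\lambda_j+d_j)d_j}{\Delta_j^2}.
\end{equation}

\medskip\noindent\emph{Step 3: The rotation.}
The $m\times m$ matrix $B=\sqrt\mu\,PW$ satisfies $\widehat V-\Phi B=AQW$.
Take a singular value decomposition $Bx_l=s_ly_l$, with $s_l\ge0$ and orthonormal bases $(x_l)$ and $(y_l)$ of $\R^m$.
Define $O\in O(m)$ by $Oy_l=x_l$, and put
\[
\varepsilon_l=\|AQWx_l\|=\|\widehat Vx_l-s_l\Phi y_l\|,\qquad a_l=\|\Phi y_l\|.
\]
Since $\widehat Vx_l$ is a unit vector, $|s_la_l-1|\le\varepsilon_l$.
Also $|a_l-1|\le|a_l^2-1|=|\langle y_l,Ey_l\rangle|/\mu\le\alpha$ by \eqref{eq:sandwich}.
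Hence
\[
\|(\widehat VO-\Phi)y_l\|=\|\widehat Vx_l-\Phi y_l\|\le\varepsilon_l+|s_la_l-a_l|\le2\varepsilon_l+\alpha.
\]
Squaring and summing over $l$ gives $\|\widehat VO-\Phi\|_2^2\le8\|AQW\|_2^2+2m\alpha^2$.
Together with \eqref{eq:residual}, this is \eqref{eq:det}.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\nu_j=\max(\lambda_j,\mu)$ and choose
\begin{equation}\label{eq:weights}
d_j=\alpha\nu_j+\min\Big(\frac{\Delta_j}{4},\frac{\beta\Delta_j^2}{\nu_j}\Big),
\qquad\alpha=\sqrt{m\eta}+\rho\eta,\qquad\beta=\frac{(\sigma+\rho)\eta}{\alpha}.
\end{equation}
For $j\notin I$ we have $\mu=\kappa g\le\kappa\Delta_j$, and therefore
\begin{equation}\label{eq:nu}
\Delta_j\le\nu_j\le\mu+\Delta_j\le2\kappa\Delta_j,\qquad
\nu_j^2\le(\lambda_j+\mu)^2=\Delta_j^2+4\lambda_j\mu.
\end{equation}

We first check the hypotheses of the two propositions.
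By $m\kappa\le\rho$ and \eqref{eq:cond},
\[
\alpha\le\alpha\kappa\le\sqrt{\kappa\rho\eta}+\kappa\rho\eta\le1/8.
\]
Thus $\alpha\nu_j\le\Delta_j/4$ for $j\notin I$, and \eqref{eq:small} holds.
The weights are constant on blocks, lie in $[\alpha\mu,\lambda_1]$, and satisfy $\lambda_j/d_j\le1/\alpha$.
Since $m\eta\le\alpha^2$ and $\rho\eta\le\alpha$,
\[
\sum_j\frac{\lambda_j}{d_j}
\le\frac m\alpha+\sum_{j\notin I}\Big(\frac{4\lambda_j}{\Delta_j}+\frac{\lambda_j(\mu+\Delta_j)}{\beta\Delta_j^2}\Big)
\le\frac m\alpha+4\rho+\frac{\sigma+\rho}{\beta}\le\frac{6\alpha}{\eta}.
\]
So \eqref{eq:large} holds as well.
By Proposition \ref{prop:prob}, the conclusions of Proposition \ref{prop:det} are valid with probability at least $1-n^{-\gamma}$.
The first of them is \eqref{eq:values}.

It remains to evaluate \eqref{eq:det}.
Inserting $\lambda_j+d_j\le2\nu_j$ and $d_j\le\alpha\nu_j+\beta\Delta_j^2/\nu_j$, we get
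\begin{equation}\label{eq:final}
\min_{O\in O(m)}\|\widehat VO-\Phi\|_2^2\le2m\alpha^2+512\,(\alpha^2S+m\alpha\beta),
\qquad S=\sum_{j\notin I}p_j\frac{\nu_j^2}{\Delta_j^2}.
\end{equation}
Because $p_j\le1$ and $\sum_jp_j\le m\le\rho$, the two parts of \eqref{eq:nu} give $S\le4\kappa^2m$ and $S\le\rho+4\sigma$.
We use one of these for each term of $\alpha^2\le2m\eta+2\rho^2\eta^2$ and find
\[
\alpha^2S\le2m(\rho+4\sigma)\eta+8m(\kappa\rho\eta)^2.
\]
Finally, $\alpha^2\le2\rho\eta+2(\kappa\rho\eta)^2$ and $\alpha\beta=(\sigma+\rho)\eta$.
The bound in \eqref{eq:final} is thus at most
\[
m\big(4608\,\sigma\eta+1540\,\rho\eta+4100\,(\kappa\rho\eta)^2\big)
\le68^2\,m\big(\sqrt{\sigma\eta}+\sqrt{\rho\eta}+\kappa\rho\eta\big)^2,
\]
which proves \eqref{eq:vectors}.
\end{proof}

\end{document}
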